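\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\bx}{\operatorname{box}}

\title{Totally Nonnegative Completable Patterns\\ Are Totally Positive Completable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Johnson's conjecture that every $TN$ completable pattern is $TP$ completable. We also determine exactly which connected patterns are $TN$ completable, in terms of five forbidden subpatterns. Characterizations by finitely many forbidden subpatterns are obtained as well for all square patterns with specified diagonal, that is, for labeled digraphs, and for all patterns in which every specified entry lies in a fully specified $2$-by-$2$ submatrix.
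\end{abstract}

\section{Introduction}

A real matrix is totally positive ($TP$) when all of its minors are positive, and totally nonnegative ($TN$) when none of them is negative \cite{FJ}. In a \emph{partial matrix}, entries are specified only on a set $P$ of positions, its \emph{pattern}. It is \emph{partial $TP$} if its fully specified minors are positive, and $P$ is \emph{$TP$ completable} if every partial $TP$ matrix with pattern $P$ can be filled in to a $TP$ matrix. The $TN$ notions are defined in the same way. Neither kind of completability formally implies the other, since passing from $TN$ to $TP$ strengthens both the hypothesis and the conclusion.

Farber, Faulk, Johnson and Marzion \cite{FFJM} name two problems as the motivation for their study of equal entries in $TP$ matrices. The first, Garloff's conjecture, was settled by Adm and Garloff \cite{AG}. The second is Johnson's conjecture that the $TN$ completable patterns form a proper subset of the $TP$ completable patterns. We prove this conjecture. Every $TN$ matrix is a limit of $TP$ matrices, but this is not enough, because the approximation moves the specified entries.

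The closest earlier result is due to Carter and Johnson \cite{CJ}. They showed that every obstruction to $TP$ completion that can be detected at a single unspecified entry contains a $TN$ obstruction of the same kind, and that the analogous statement for four entries is false. The $TP$ completable patterns are known when one entry is unspecified \cite{FJS}, and in sizes $3$-by-$n$ \cite{CDJWY} and $4$-by-$4$ \cite{CJ}. On the $TN$ side, Johnson, Kroschel and Lundquist \cite{JKL} treated connected symmetric patterns with specified diagonal, where the answer is the monotonically labeled block-clique graphs. Particular nonsymmetric families are studied in \cite{JT,JW}.

Our proof does not perturb a given $TN$ completion. We show that a few small obstructions already force a rigid structure on the pattern. This structure yields an explicit $TN$ completion that depends continuously on positive data, and Brouwer's theorem then corrects the error made in passing to a $TP$ matrix.

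Section 2 contains notation and tools. In section 3 we give three necessary conditions for $TN$ completability, and in section 4 we describe the patterns that satisfy them, which we call admissible.

In section 5 we show that every admissible pattern is $TP$ completable, which proves the conjecture.

In section 6 we allow zeros in the data and prove a sufficient condition for $TN$ completability.

In section 7 we use this condition to solve the $TN$ completion problem for connected patterns, for labeled digraphs, and for patterns covered by fully specified $2$-by-$2$ submatrices. For the remaining patterns we have necessary conditions and a sufficient condition, but not a characterization.

\section{Definitions and known results}

Throughout, $P$ is an $m$-by-$n$ pattern. A \emph{line} is a row or a column. A \emph{subpattern} is obtained by deleting lines, and a \emph{block} is a fully specified submatrix. We view the positions of $P$ as the edges of a bipartite graph on the rows and columns, and so speak of the \emph{components} of $P$. Different components share no line, and each block lies in one component. We call $P$ \emph{connected} if all its positions lie in one component.

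A position $u=(u_1,u_2)$ is \emph{northeast} of $v$ if $u_1<v_1$ and $u_2>v_2$. The other directions are similar, and the word \emph{weakly} allows equalities. We write $\NE(v)$ and $\SW(v)$ for the sets of all positions weakly northeast and weakly southwest of $v$. A \emph{left neighbor} of $v\in P$ is a position of $P$ in the same row, at any distance to the left. Right, upper and lower neighbors are similar. An \emph{upper corner} is a position of $P$ with a left and a lower neighbor, and a \emph{lower corner} is one with a right and an upper neighbor.

Transposition and rotation by $180^\circ$ preserve $TP$ and $TN$, and each exchanges the two kinds of corners. The class $TN$ is closed under products, direct sums, repeating a line, and multiplying a line by a nonnegative number. A \emph{scaling} multiplies each line by a positive number.

For rows $a<b$ and columns $c<d$, write $R=(a,b;c,d)$ and
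\[
\bx(R)=(a,b]\times(c,d],\qquad \kappa_R(B)=\frac{B_{ac}B_{bd}}{B_{ad}B_{bc}}.
\]
The \emph{cross ratio} $\kappa_R(B)$ is defined when the four entries are positive. For an entrywise positive matrix $B$, let $\omega_B(p,q)$ be the cross ratio of $(p-1,p;q-1,q)$. This is the multiplicative form of the second differences used in \cite{PT,FFJM}. The array $\omega_B$ may be any positive array, it determines $B$ up to scaling, and
\begin{equation}\label{product}
\kappa_R(B)=\prod_{u\in\bx(R)}\omega_B(u).
\end{equation}
In particular, if a $TN$ matrix is positive on $[a,b]\times[c,d]$ and $\kappa_R=1$, then it has rank one there.

We use two classical theorems.

\begin{theorem}[Whitney \cite{W}; see also \cite{FJ}]\label{whitney}
Suppose the first nonzero row of a $TN$ matrix is $(y_1,\dots,y_k,0,\dots,0)$, with $k\ge2$ and $y_1,\dots,y_k>0$. Then subtracting $y_k/y_{k-1}$ times column $k-1$ from column $k$ gives a $TN$ matrix.
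\end{theorem}

\begin{theorem}[Poincar\'e--Miranda \cite{M}]\label{miranda}
Let $f:[0,1]^N\to\mathbb R^N$ be continuous. If $f_k(\tau)\le0$ whenever $\tau_k=0$, and $f_k(\tau)\ge0$ whenever $\tau_k=1$, then $f$ has a zero.
\end{theorem}

We also need two ways of producing $TN$ matrices. The first is a crude form of the dominance criterion of \cite{CC}.

\begin{lemma}\label{dominance}
Let $M$ be an $m$-by-$n$ matrix with nonnegative entries and nonnegative $2$-by-$2$ minors. If $\Lambda\ge m!$, then $[\Lambda^{pq}M_{pq}]$ is $TN$.
\end{lemma}

\begin{proof}
Consider the unsigned terms in the expansion of a minor. Undoing an inversion replaces a term by one at least $\Lambda$ times as large. So each of the fewer than $m!$ nondiagonal terms is at most $1/\Lambda$ times the diagonal term.
\end{proof}

\begin{lemma}\label{glue}
Suppose that the columns $\le j$ of $B$ form a $TN$ matrix, and so do the columns $\ge j$. Suppose that, for some $i$, each column to the right of $j$ is a multiple of column $j$ on the rows $\le i$, and each column to the left of $j$ is a multiple of column $j$ on the rows $>i$. Then $B$ is $TN$.
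\end{lemma}

\begin{proof}
Delete any zero columns other than column $j$, and split column $j$ after row $i$ into parts $u$ and $v$. The matrix of columns $\ge j$ factors as $\left(\begin{smallmatrix}u&0\\v&Y\end{smallmatrix}\right)U$, where both factors are $TN$ and $U$ is unit upper triangular. Indeed, if $u=0$ we take $U=I$. Otherwise this matrix has no zero column, so the positive entries of its first nonzero row form an initial segment. Theorem \ref{whitney} clears them from right to left, and this also clears the other rows $\le i$, which are multiples of that row.

By rotation, the columns $\le j$ have a $TN$ factorization $\left(\begin{smallmatrix}X&u\\0&v\end{smallmatrix}\right)L$ with $L$ unit lower triangular. Hence
\[
B=\begin{pmatrix}X&u&0\\0&v&Y\end{pmatrix}(L\oplus I)(I\oplus U).
\]
The first factor comes from $(X\ u)\oplus(v\ Y)$ by replacing two adjacent columns with their sum, so it is $TN$.
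\end{proof}

We refer to Lemma \ref{glue} as \emph{gluing along column $j$}, and to its transpose as gluing along a row.

\section{Three necessary conditions}

We call $P$ \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}
\item[(C1)] $P$ has no subpattern $\begin{pmatrix}*&*\\ *&?\end{pmatrix}$ or $\begin{pmatrix}?&*\\ *&*\end{pmatrix}$.
\item[(C2)] Every position of $P$ northeast of an upper corner, or southwest of a lower corner, lies in the component of that corner.
\item[(C3)] $P$ has none of the subpatterns
\[
\begin{pmatrix}*&*&*&?\\ *&*&*&*\\ *&*&*&*\\ *&*&*&*\end{pmatrix},\quad
\begin{pmatrix}*&*&*&*\\ *&*&*&*\\ *&*&*&*\\ ?&*&*&*\end{pmatrix},\quad
\begin{pmatrix}*&*&*&?\\ *&*&*&*\\ *&*&*&*\\ ?&*&*&*\end{pmatrix}.
\]
\end{enumerate}
Here $*$ marks a specified position. Small obstructions of this kind are familiar \cite{JKL,FJS,CJ}, and we claim no novelty for them.

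\begin{theorem}\label{necessary}
Every $TN$ completable pattern is admissible.
\end{theorem}

\begin{proof}
For each condition that fails, we give partial $TN$ data with no $TN$ completion. All specified entries that are not mentioned are $0$.

For (C1), put $1$ in the two antidiagonal positions. No block contains both, and every completion has a minor equal to $-1$.

For (C2), we may assume that an upper corner $(i,j)$ has a position $u$ of another component to its northeast. Put $1$ at $u$, at a left neighbor $(i,j')$, and at a lower neighbor $(i',j)$. These data are partial $TN$. In a $TN$ completion $B$, the minor on rows $u_1,i$ and columns $j',u_2$ forces $B_{i,u_2}>0$. The minor on rows $i,i'$ and columns $j,u_2$ is then $-B_{i,u_2}<0$.

For (C3), take the data from the $4$-by-$4$ tridiagonal matrix $T$ with $3$ on the diagonal and $2$ beside it. Each minor of $T$ is zero or a product of off-diagonal entries and contiguous principal minors. The latter equal $3,5,3,-11$ in orders $1,2,3,4$, so the data are partial $TN$. The minor on rows $1,2$ and columns $3,4$ forces the $(1,4)$ entry of a $TN$ completion to be $0$, and the same holds for $(4,1)$. But $\det T<0$.
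\end{proof}

\section{The structure of admissible patterns}

In this section we show that the $2$-by-$2$ blocks of an admissible pattern are organized in a single chain, even when its components are interleaved. The first lemma says that each component is strongly ordered in the sense of \cite{SBS}.

\begin{lemma}\label{shape}
Assume (C1). If $u$ is northeast of $v$ and both lie in one component, then they span a $2$-by-$2$ block. When the lines of a component are numbered consecutively, its rows are intervals with nondecreasing endpoints, and so are its columns.
\end{lemma}

\begin{proof}
If $u$ and $v$ do not span a block, then by (C1) both remaining positions are unspecified, so no edge of the graph joins the edges $u$ and $v$. A shortest path between them, together with $u$ and $v$, is then an induced path $x_0,x_1,\dots,x_k$. Any four consecutive vertices give a $2$-by-$2$ subpattern whose only unspecified position joins $x_t$ to $x_{t+3}$. By (C1) this position is on the antidiagonal, which means that $x_t<x_{t+2}$ if and only if $x_{t+1}<x_{t+3}$. So the rows and the columns both increase along the path, or both decrease. This is impossible, as $u$ is northeast of $v$.

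Now let $(i,j),(i,l)\in P$, and let $(k,j')$ be in their component, with $j<j'<l$ and $k\ne i$. It is northeast of $(i,j)$ or southwest of $(i,l)$, so $(i,j')\in P$. Thus rows are intervals. A decreasing pair of left or right endpoints would contradict the first statement. Columns follow by transposition.
\end{proof}

So, on the lines of their component, the whole rectangle between $u$ and $v$ is specified. The lemma also turns (C2) into a condition on $3$-by-$3$ subpatterns. Hence subpatterns of admissible patterns are admissible.

A \emph{cell} is a block $R=(a,b;c,d)$ whose rows and columns are consecutive within their component. We write $z_R=(a,d)$ for its northeast position, which is an upper corner and determines $R$.

\begin{lemma}\label{scaling}
Assume (C1), and let $S=\{(i,j):i\ge t(j),\ j\ge s(i)\}$ with $s,t$ nondecreasing. Suppose that $A$ and $B$ are positive on $P\cap S$, and that $\kappa_R(A)=\kappa_R(B)$ for every cell $R$ whose four positions lie in $S$. Then a scaling of $B$ agrees with $A$ on $P\cap S$, and it can be chosen to depend continuously on $A$ and $B$.
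\end{lemma}

\begin{proof}
Work in one component, row by row from the top. The set $P\cap S$ meets each of its lines in an interval. So the columns of the current row that have already been scaled are those it shares with the previous row, and they form an interval. By the equality of cross ratios, the current rows of $A$ and $B$ are proportional there. Scale the row to match (by $1$ if the interval is empty), and then scale its new columns. All factors are ratios of positive entries.
\end{proof}

A \emph{large block} is a maximal block that has at least three rows and at least three columns. By Lemma \ref{shape}, its lines are consecutive in their component.

\begin{lemma}\label{large}
Let $P$ be admissible, and let $F$ be a large block with first (northwest) cell $(a,b;c,d)$ and last cell $(a',b';c',d')$.
\begin{enumerate}
\item[(i)] Every position of $P$ outside $F$ is weakly northwest of $(b,d)$ or weakly southeast of $(a',c')$.
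\item[(ii)] Either $(b,c)$ has no left neighbor or $(a,d)$ has no upper neighbor.
\item[(iii)] No other large block shares a cell with $F$.
\item[(iv)] If a cell $R$ is not contained in $F$, then $z_R$ is weakly northwest of $(a,d)$ or weakly southeast of $(a',d')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose a row $i>b$ of $F$ has a specified position $(i,j)$ with $j<c$. By Lemma \ref{shape} and maximality, $(a,j),(b,j)\in P$ and $(b',j)\notin P$. Then rows $a,b,i,b'$, with column $j$ and the first three columns of $F$, violate (C3). Since left endpoints are nondecreasing, all positions of the component to the left of $F$ therefore lie in rows $\le b$. The other three sides of $F$ follow by symmetry.

Each interior position of $F$ is both an upper and a lower corner. By (C2), a position $u$ of another component is northwest or southeast of it. Interior positions in a common line are on the same side of $u$, so they all are. This proves (i).

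(ii) Suppose $(b,j),(i,d)\in P$ with $j<c$ and $i<a$. Then rows $i,a,b$ and columns $j,c,d$ form a block. By (i), adding the third row and the third column of $F$ gives the last pattern of (C3).

(iii) By symmetry we may assume that the other large block has a column $<c$. By (i) its rows are $\le b$. If it shares a cell with $F$, then it contains rows $a,b$, columns $c,d$, and a row $<a$. This contradicts (ii).

(iv) Let $R$ be in the component of $F$. If it has a column $<c$, then both its rows are $\le b$ by (i). If it has a row $<a$, then both its columns are $\le d$. In either case $z_R$ is weakly northwest of $(a,d)$. Likewise, if $R$ has a column $>d'$ or a row $>b'$, then $z_R$ is weakly southeast of $(a',d')$. If $R$ is in another component, then by (C2) $z_R$ is northwest or southeast of $z_{R'}$ for each cell $R'$ of $F$. As in (i), the side does not depend on $R'$.
\end{proof}

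By (iii), we can partition the cells into \emph{pieces}: the cells of a large block form one piece, and every other cell is a piece by itself.

\begin{theorem}\label{chain}
The pieces of an admissible pattern can be ordered $K_1,\dots,K_r$ so that $z_R$ is weakly northwest of $z_{R'}$ whenever $R\in K_k$, $R'\in K_l$ and $k<l$.
\end{theorem}

\begin{proof}
Partially order the cells by saying that $R$ precedes $R'$ if $z_R$ is weakly northwest of $z_{R'}$. If $z_{R'}$ is northeast of $z_R$, then the two cells lie in one component by (C2). The rectangle between $z_{R'}$ and the southwest position of $R$ is then a block of size at least $3$-by-$3$ containing both. Thus cells in different pieces are comparable. By Lemma \ref{large}(iv), a cell outside a piece precedes all of that piece or follows all of it. Applying this to each of two pieces shows that one lies entirely before the other.
\end{proof}

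\section{The totally positive case}

Our main result is the following.

\begin{theorem}\label{main}
Every admissible pattern is $TP$ completable.
\end{theorem}

We first construct $TN$ completions of positive data.

\begin{lemma}\label{section}
Let $P$ be admissible. Every partial $TN$ matrix $A$ with pattern $P$ and positive specified entries has a $TN$ completion $\sigma(A)$ that depends continuously on $A$.
\end{lemma}

\begin{proof}
For a cell $R=(a,b;c,d)$, put $e_R=(a+1,d)\in\bx(R)$. Suppose that $e_R\in\bx(R')$ for a cell $R'=(a',b';c',d')$, that is, $a'\le a<b'$ and $c'<d\le d'$. If the cells were in different components, $z_{R'}$ would be northeast of $z_R$, contrary to (C2). So they are in one component, and the inequalities force $R=R'$.

For a set $K$ of cells, let $B(K)$ be the positive matrix whose first row and column consist of ones, and whose array $\omega$ equals $\kappa_R(A)$ at $e_R$ for $R\in K$ and equals $1$ elsewhere. Put $B_k=B(K_1\cup\dots\cup K_k)$. By \eqref{product}, $B_r$ has the same cross ratio as $A$ on every cell. By Lemma \ref{scaling}, it remains to show that $B_r$ is $TN$.

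Up to scaling, $B(K_k)$ is obtained by repeating lines of the block of $A$ that carries $K_k$. So $B(K_k)$ is $TN$. Let $k\ge2$ and assume that $B_{k-1}$ is $TN$. Let $(p,q)$ be the point $e_R$ of the last cell of $K_{k-1}$, and $(p',q')$ that of the first cell of $K_k$. By Theorem \ref{chain}, the points of the earlier pieces are weakly northwest of $(p,q)$, those of $K_k$ are weakly southeast of $(p',q')$, and $p\le p'$, $q\le q'$ with at least one inequality strict.

Suppose $q<q'$. Up to scaling, $B_k$ agrees with $B_{k-1}$ on the columns $\le q$ and with $B(K_k)$ on the columns $\ge q$. Its submatrix on rows $<p$ and columns $\ge q$ has $\omega\equiv1$, hence rank one. The same holds on rows $\ge p$ and columns $\le q$. Gluing along column $q$ shows that $B_k$ is $TN$. If $p<p'$, we glue along row $p$ in the same way.
\end{proof}

For example, two interleaved cells with cross ratios $x,y\ge1$ give
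\[
\begin{pmatrix}*&?&*&?\\ ?&*&?&*\\ *&?&*&?\\ ?&*&?&*\end{pmatrix}
\quad\longmapsto\quad
B_2=\begin{pmatrix}1&1&1&1\\1&1&x&x\\1&1&x&xy\\1&1&x&xy\end{pmatrix}.
\]

\begin{proof}[Proof of Theorem \ref{main}]
We use the smoothing from the usual proof that $TP$ is dense in $TN$ \cite{W,FJ}. For $0<\varepsilon<1$, the Gaussian matrices $G=[\varepsilon^{(i-j)^2}]$ of order $m$ and $G'$ of order $n$ are $TP$. Put
\[
\phi_\varepsilon(B)=G(B+\varepsilon E_{11})G',
\]
where $E_{11}$ is the matrix unit. Let $1\le k\le\min(m,n)$, and let $B$ be $TN$ with all minors of order $<k$ positive. Then $B+\varepsilon E_{11}$ is $TN$, and its leading principal minors of orders $\le k$ are positive. By the Cauchy--Binet formula, $\phi_\varepsilon(B)$ is $TN$ with all minors of order $\le k$ positive. So the $\min(m,n)$-fold iterate $\Phi_\varepsilon$ of $\phi_\varepsilon$ maps $TN$ into $TP$. As $\varepsilon\to0$, it tends to the identity uniformly on compact sets.

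Let $A\in\mathbb R^P$ be partial $TP$, and let $D$ be a closed ball about $A$, of radius $\delta>0$, consisting of partial $TP$ matrices. Let $\pi$ denote restriction to $P$. Since $\sigma(D)$ is compact and $\pi\sigma$ is the identity, for small $\varepsilon$ we have $\|A'-\pi\Phi_\varepsilon\sigma(A')\|\le\delta$ for all $A'\in D$. Hence
\[
A'\longmapsto A+A'-\pi\Phi_\varepsilon\sigma(A')
\]
maps $D$ continuously into itself. By Brouwer's theorem it has a fixed point $A'$, and $\Phi_\varepsilon\sigma(A')$ is a $TP$ completion of $A$.
\end{proof}

\begin{corollary}[Johnson's conjecture]
The $TN$ completable patterns form a proper subset of the $TP$ completable patterns.
\end{corollary}

\begin{proof}
Combine Theorems \ref{necessary} and \ref{main}. The patterns in (C1) are not $TN$ completable, but they are $TP$ completable, since the missing entry may be taken large.
\end{proof}

\section{The totally nonnegative case}

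When the data contain zeros, different components can obstruct one another. In this section we give a condition that prevents this.

A \emph{start} is a position of $P$ with a right and a lower neighbor, and an \emph{end} is one with a left and an upper neighbor. In an admissible pattern these are the northwest and the southeast positions of cells. A start or end $f$ is \emph{flanked} if there are an upper corner northeast of $f$ and a lower corner southwest of $f$, neither in the component of $f$.

If $f$ has a position of its own component to the northeast, then $f$ is a lower corner by Lemma \ref{shape}, and so all positions of $P$ to its southwest are in its component. The transposed statement also holds. We record two consequences.
\begin{enumerate}
\item[(F1)] A flanked position is not a corner, and its component has no position northeast or southwest of it.
\item[(F2)] An unflanked start or end with an upper corner to its northeast and a lower corner to its southwest lies in a large block.
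\end{enumerate}

Label each flanked position $+$ or $-$. For an upper corner $z$, define $z^*$ by
\begin{align*}
z_1^*&=\max\big(\{z_1\}\cup\{g_1: g\text{ is an end labeled $+$, southwest of }z\}\big),\\
z_2^*&=\min\big(\{z_2\}\cup\{h_2: h\text{ is a start labeled $+$, southwest of }z\}\big).
\end{align*}
For a lower corner $w$, define $w^*$ by the transposed rule, using the label $-$. The labeling is an \emph{orientation} if
\begin{equation}\label{orient}
P\cap\NE(z^*)=P\cap\NE(z),\qquad P\cap\SW(w^*)=P\cap\SW(w)
\end{equation}
for all upper corners $z$ and lower corners $w$.

The existence of an orientation is preserved by transposition and rotation, which exchange the labels. It also passes to subpatterns. Indeed, by Lemma \ref{shape} a position that is flanked in a subpattern is flanked in $P$, and restricting the labeling can only shrink the sets $\NE(z^*)$ and $\SW(w^*)$.

\begin{theorem}\label{tn}
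An admissible pattern that has an orientation is $TN$ completable.
\end{theorem}

Call a partial matrix \emph{reduced} if each line has a nonzero specified entry. Any other line can be deleted and later filled with zeros, so it suffices to complete reduced data. The next lemma is well known for fully specified matrices \cite{dBP}, and we use it for those too.

\begin{lemma}\label{zeros}
Let $A$ be a reduced partial $TN$ matrix with admissible pattern, and let $A_v=0$. Then either $v$ is an upper corner and $A$ vanishes on $\NE(v)$, or $v$ is a lower corner and $A$ vanishes on $\SW(v)$.
\end{lemma}

\begin{proof}
If $v$ had nonzero left and upper neighbors, or nonzero right and lower neighbors, (C1) would give a block with negative determinant. So, up to transposition, all nonzero entries in the row of $v$ lie to its left, and all those in its column lie below it. Then $v$ is an upper corner. Let $u\in P$ be northeast of $v$. By (C2) and Lemma \ref{shape}, $u$ spans a block with a nonzero left neighbor $v'$ of $v$. The determinant of this block is $-A_uA_{v'}$, so $A_u=0$.
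\end{proof}

We call $v$ an \emph{upper zero} or a \emph{lower zero} accordingly.

\begin{lemma}\label{thin}
Theorem \ref{tn} holds for patterns with no large block.
\end{lemma}

\begin{proof}
Let $A$ be reduced and partial $TN$. We build a family of $TN$ matrices with the right zeros, having one parameter for each cross ratio to be matched.

\emph{Step 1: a region for each cell.} Label each unflanked start or end $+$ if it has no upper corner to its northeast, and $-$ otherwise. By (F2), in the second case it has no lower corner to its southwest. So the new labels change no $z^*$ or $w^*$.

For a cell $R=(a,b;c,d)$ with start $h=(a,c)$ and end $g=(b,d)$, let $\Omega_R$ be the set of all positions $(p,q)$ such that
\[
\begin{cases}q>c&\text{if $h$ is labeled }+,\\ p>a&\text{if $h$ is labeled }-,\end{cases}
\qquad\text{and}\qquad
\begin{cases}p\le b&\text{if $g$ is labeled }+,\\ q\le d&\text{if $g$ is labeled }-.\end{cases}
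\]
This is a northeast quadrant, a southwest quadrant, a strip of rows or a strip of columns. For upper corners $z$ and lower corners $w$, put
\[
x(z)=(z_1^*+1,z_2^*),\qquad y(w)=(w_1^*,w_2^*+1).
\]
By \eqref{orient}, the left and lower neighbors of $z$ lie outside $\NE(z^*)$. Hence $x(z)$ is a position of the matrix, and $v_R:=x(z_R)$ lies in $\bx(R)$. We claim that
\begin{equation}\label{avoid}
x(z)\in\Omega_R\ \Rightarrow\ (a,d)\in\NE(z),\qquad
y(w)\in\Omega_R\ \Rightarrow\ (b,c)\in\SW(w).
\end{equation}
Let $x(z)\in\Omega_R$. If $z_1^*<a$, then $h$ is labeled $+$ and $z_2^*>c$. So $h$ is southwest of $z$, contradicting the definition of $z_2^*$. If $z_2^*>d$, then $g$ is labeled $+$ and $z_1^*<b$. So $g$ is southwest of $z$, contradicting the definition of $z_1^*$. Thus $(a,d)\in\NE(z^*)$, and \eqref{orient} gives the first implication. The second is its transpose.

We also claim that
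\begin{equation}\label{private}
v_{R'}\notin\Omega_R\quad\text{for every cell }R'=(a',b';c',d')\ne R.
\end{equation}
Otherwise $z_R\in\NE(z_{R'})$ by \eqref{avoid}. Every piece is a single cell, so by Theorem \ref{chain} the positions $z_R$ and $z_{R'}$ share a line. If they share a row, then $d'\le c$, and the lower corner $(b',c')$ is southwest of $h$ and in its component. So $h$ is unflanked by (F1), it is labeled $+$, and $\Omega_R$ misses $\bx(R')$. If they share a column, then $b\le a'$. The same argument shows that $g$ is labeled $+$, and again $\Omega_R$ misses $\bx(R')$. This proves \eqref{private}.

\emph{Step 2: the support.} Let $\mathcal X$ consist of $(1,1)$ and the points $x(z)$ for the upper zeros $z$ of $A$. Let $\mathcal Y$ consist of $(1,1)$ and the points $y(w)$ for the lower zeros $w$. Put
\begin{align*}
t(j)&=\max\{x_1:x\in\mathcal X,\ x_2\le j\},& \mu(j)&=\min\{q:t(q)=t(j)\},\\
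s(i)&=\max\{y_2:y\in\mathcal Y,\ y_1\le i\},& \lambda(i)&=\min\{p:s(p)=s(i)\}.
\end{align*}
These functions are nondecreasing, $(t(j),\mu(j))\in\mathcal X$, and $(\lambda(i),s(i))\in\mathcal Y$. Let $S=\{(i,j):i\ge t(j),\ j\ge s(i)\}$. Its complement is the union of the sets $\NE(z^*)$ and $\SW(w^*)$ over the upper and lower zeros. By \eqref{orient} and Lemma \ref{zeros}, a specified entry of $A$ is positive exactly when it lies in $S$.

Call a cell \emph{positive} if its four entries are positive. By \eqref{avoid}, $\mathcal X\cup\mathcal Y$ misses $\Omega_R$ for every positive cell $R$.

\emph{Step 3: the family.} Fix $\Lambda\ge m!$ with $\Lambda\ge(mn)^2\kappa_R(A)$ for all positive cells $R$. Given a parameter $\tau_R\in[0,1]$ for each positive cell, define
\[
M_u=\mathbf 1_S(u)\prod_{R:\,u\in\Omega_R}\tau_R,\qquad
W_u=\Lambda^{u_1u_2}M_u,\qquad
B_{ij}=\sum_{u\in D_{ij}}W_u,
\]
where $D_{ij}=[\lambda(i),i]\times[\mu(j),j]$.

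Write $\wedge$ and $\vee$ for the coordinatewise minimum and maximum. A northeast quadrant, a southwest quadrant or a strip contains at least as many of $u,u'$ as of $u\wedge u',u\vee u'$. Hence its complement is closed under $\vee$, and
\begin{equation}\label{super}
M_{u\wedge u'}M_{u\vee u'}\ge M_uM_{u'}.
\end{equation}
By Lemma \ref{dominance}, $W$ is $TN$. Now $B=LWU$, where $L$ and $U$ are direct sums of triangular matrices of ones. So $B$ is $TN$.

If $(i,j)\notin S$, then $D_{ij}$ misses $S$, so $B_{ij}=0$. If $(i,j)\in S$, then the point $(t(j),\mu(j))\vee(\lambda(i),s(i))$ lies in $D_{ij}\cap S$, and it lies in no $\Omega_R$ with $R$ positive. So $B_{ij}>0$ for all $\tau$. In particular, $\kappa_R(B)$ is continuous in $\tau$ for each positive cell $R=(a,b;c,d)$.

\emph{Step 4: matching the cross ratios.} Suppose $\tau_R=0$. By symmetry, assume that the start of $R$ is labeled $+$. Then $\Omega_R$ contains $[1,b]\times(c,d]$, and $W$ vanishes there. Since $t(d)\le a$ and $(t(d),\mu(d))\notin\Omega_R$, we have $\mu(d)\le c$, and so $\mu(c)=\mu(d)$. Therefore $B_{ac}=B_{ad}$ and $B_{bc}=B_{bd}$, which gives
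\[
\kappa_R(B)=1\le\kappa_R(A).
\]

Suppose $\tau_R=1$. Then $M_{v_R}=1$, by \eqref{private} and because $\bx(R)\subseteq S$. Choose $u\in D_{ad}$ and $u'\in D_{bc}$ maximizing $W$ on these sets, and put $e=u\vee u'\vee v_R$. Then $u\wedge u'\in D_{ac}$ and $e\in D_{bd}$. Since $M\le1$, applying \eqref{super} to $u\vee u'$ and $v_R$ gives $M_e\ge M_{u\vee u'}$. Hence $M_{u\wedge u'}M_e\ge M_uM_{u'}$.

The exponents of $\Lambda$ at $u\wedge u'$ and $e$ have a strictly larger sum than those at $u$ and $u'$. This is clear if $u$ and $u'$ are incomparable. If they are comparable, then $u\vee u'$ is one of them, while $e$ differs from both because $e_1>a$ and $e_2>c$. Thus
\[
B_{ac}B_{bd}\ge W_{u\wedge u'}W_e\ge\Lambda W_uW_{u'}\ge\Lambda(mn)^{-2}B_{ad}B_{bc},
\]
and so $\kappa_R(B)\ge\kappa_R(A)$.

By Theorem \ref{miranda}, some $\tau$ gives $\kappa_R(B)=\kappa_R(A)$ for all positive cells. By Lemma \ref{scaling}, a scaling of this $B$ completes $A$.
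\end{proof}

\begin{proof}[Proof of Theorem \ref{tn}]
We use induction on $m+n$. Let $A$ be reduced and partial $TN$. By Lemma \ref{thin}, we may assume that there is a large block $F$, and we may assume that it is not the whole matrix. Let $(a,b;c,d)$ be its first cell. By Lemma \ref{large}(i), after a rotation if necessary, some position of $P$ outside $F$ is weakly northwest of $(b,d)$.

Let $P_1$ be the subpattern on $[1,b]\times[1,d]$, and let $P_2$ be the subpattern on rows $\{a\}\cup[b,m]$ and columns $\{c\}\cup[d,n]$. We keep the original numbering of lines. Both are smaller than $P$, hence $TN$ completable, and by Lemma \ref{large}(i) they cover $P$. Note that the positions of $P$ in rows $<b$ and columns $\ge d$ lie in $\NE(a,d)$, and those in rows $\ge b$ and columns $<d$ lie in $\SW(b,c)$.

Let $Y$ be a $TN$ completion of $A$ on $P_2$, and put $\alpha=A_{ac}$ and $\beta=A_{bc}$.

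\emph{Case 1: $A$ vanishes on $\NE(a,d)$ or on $\SW(b,c)$.} By transposition, assume the former. Let $X$ be a $TN$ completion of $A$ on $P_1$.

If $(b,c)$ is an upper zero, then the nonzero data lie in $[1,b]\times[1,c)$ and $(b,m]\times[c,n]$. If it is a lower zero, they lie in $[1,b)\times[1,d)$ and $[b,m]\times[d,n]$. Either way, a direct sum of submatrices of $X$ and $Y$, with zero lines inserted where needed, completes $A$.

If $\beta>0$, put
\begin{equation}\label{paste}
B_{ij}=\begin{cases}
X_{ij}&i\le b,\ j<d,\\
Y_{ij}&i\ge b,\ j\ge d,\\
Y_{ic}X_{bj}/\beta&i>b,\ j<d,
\end{cases}
\end{equation}
and $B_{ij}=0$ for $i<b$, $j\ge d$. This completes $A$. The rows $\ge b$ come from $Y$ by repeating and rescaling column $c$. The rows $\le b$ come from $X$ by appending nonnegative multiples of the last unit vector. Both parts are $TN$, and gluing along row $b$, with the columns split before $d$, shows that $B$ is $TN$.

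\emph{Case 2: $A$ has nonzero entries in both $\NE(a,d)$ and $\SW(b,c)$.} By Lemma \ref{zeros}, all four entries of the cell are positive. By Lemma \ref{large}(ii) and transposition, assume that $(a,d)$ has no upper neighbor. On $P_1$, replace $A_{ad},A_{bd}$ by $\alpha,\beta$. A block of $P_1$ that meets column $d$ lies in rows $a,b$, where column $d$ now repeats the preceding specified column. So the new data are partial $TN$. They are also reduced. Let $X$ be a $TN$ completion of them.

By Lemma \ref{zeros} and \eqref{product}, $X$ is positive and of rank one on $[a,b]\times[c,d]$. We claim that its columns $c,\dots,d$ are proportional, or its rows $a,\dots,b$ are. If the first fails, there is a row $i<a$ for which the nonincreasing sequence $X_{il}/X_{al}$, $c\le l\le d$, is not constant. Then $X_{id}<X_{ic}$. If the second fails, there is likewise a column $j<c$ for which the minor $\Delta$ on rows $a,b$ and columns $j,c$ is positive. If both fail, the minor on rows $i,a,b$ and columns $j,c,d$ equals $(X_{id}-X_{ic})\Delta<0$. This proves the claim.

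Define $B$ by \eqref{paste}, together with $B_{ij}=X_{id}Y_{aj}/\alpha$ for $i<b$, $j\ge d$. This completes $A$.

Suppose that columns $c,\dots,d$ of $X$ are proportional, so that $X_{id}=X_{ic}$ for all $i$. Then the columns $\le c$ of $B$ come from $X$ by repeating and rescaling its last row. The columns $\ge c$ come from $Y$ by repeating and rescaling its first row and first column. We glue along column $c$, with the rows split before $b$.

Suppose instead that rows $a,\dots,b$ are proportional, so that $X_{bj}/\beta=X_{aj}/\alpha$ for all $j$. Then the rows $\le a$ of $B$ come from $X$ by repeating and rescaling its last column, and the rows $\ge a$ come from $Y$ as before. We glue along row $a$, with the columns split before $d$. In both situations $B$ is $TN$.
\end{proof}

\section{Applications to connected patterns and labeled digraphs}

A connected pattern satisfies (C2) and has no flanked positions. Theorems \ref{necessary} and \ref{tn} therefore give the following.

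\begin{theorem}\label{connected}
A connected pattern is $TN$ completable if and only if it has none of the five subpatterns displayed in (C1) and (C3).
\end{theorem}

Disconnected patterns have a further obstruction. An end $g$ is \emph{blocked above} if there are an upper corner $z$ northeast of $g$ and a position $u\in P$ with $z_1<u_1\le g_1$ and $u_2\ge z_2$. A start $h$ is \emph{blocked above} if there are an upper corner $z$ northeast of $h$ and a position $u\in P$ with $h_2\le u_2<z_2$ and $u_1\le z_1$. We define \emph{blocked below} by transposition, and consider the following condition.
\begin{enumerate}
\item[(C4)] No flanked position is blocked both above and below.
\end{enumerate}

\begin{theorem}\label{digraph}
Every $TN$ completable pattern satisfies (C1)--(C4). The converse holds if $P$ is square and contains the main diagonal, and also if every position of $P$ lies in a $2$-by-$2$ block.
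\end{theorem}

\begin{proof}
Suppose that $P$ is admissible and (C4) fails. By rotation, we may assume that it fails at the end $g$ of a cell $(a,b;c,d)$. Let $z,u$ block $g$ above, and let $w,v$ block it below. By (F1), $z$ and $w$ lie outside the component of $g$. Applying (C2) at $(a,d)$ and $(b,c)$, we get
\[
a<z_1<u_1\le b<w_1\le v_1,\qquad c<w_2<v_2\le d<z_2\le u_2.
\]
Let $M$ be the zero-one matrix that vanishes exactly on $\NE(z)\cup\SW(w)$. Take the data $1$ on the component of $g$, and $(m!)^{ij}M_{ij}$ on the other components. By Lemma \ref{dominance}, these data are partial $TN$. They vanish at $z$ and $w$. They are positive at $u$ and $v$, at the left and lower neighbors of $z$, and at the right and upper neighbors of $w$.

Suppose that $B$ is a $TN$ completion, and delete its zero lines. By Lemma \ref{zeros}, $B$ vanishes on $\NE(z)\cup\SW(w)$ and is positive on $[a,b]\times[c,d]$. By \eqref{product}, it has rank one on that rectangle. The submatrix on rows $z_1,u_1,v_1$ and columns $w_2,v_2,u_2$ is therefore tridiagonal with a singular leading $2$-by-$2$ submatrix. Its determinant is $-B_{z_1w_2}B_uB_v<0$, a contradiction.

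Conversely, assume (C1)--(C4). Label a flanked position $+$ if it is not blocked above, and $-$ otherwise, in which case it is not blocked below. By Theorem \ref{tn} and symmetry, it suffices to show that
\[
E=P\cap\big(\NE(z^*)\setminus\NE(z)\big)
\]
is empty for each upper corner $z$. If $u\in E$ had $u_2\ge z_2$, then the end that defines $z_1^*$ would be blocked above. If it had $u_1\le z_1$, then the start that defines $z_2^*$ would be. So every $u\in E$ is southwest of $z$. It is not in the component of $z$, since otherwise $(u_1,z_2)\in E$ by Lemma \ref{shape}. By (C2), it follows that $E$ contains no upper corner.

Suppose that $u\in E$. If $u$ lies in a $2$-by-$2$ block, then the northeast position of that block is an upper corner in $\NE(z^*)$. It is not in the component of $z$, so by (C2) it is not in $\NE(z)$. Hence it is in $E$, a contradiction.

If $P$ contains the main diagonal, then every position of $P$ above the diagonal is an upper corner, and every one below it is a lower corner. In particular $u_2\le u_1$. Since $u$ is southwest of $z$, we have $z^*=(g_1,h_2)$ for a flanked end $g$ and a flanked start $h$, both southwest of $z$. By (F1), $h$ is on the diagonal. Thus
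\[
z_1<h_1=h_2\le u_2\le u_1\le g_1.
\]
The northeast position of the cell starting at $h$ is then an upper corner in $E$, again a contradiction.
\end{proof}

For example, consider the $6$-by-$6$ pattern of the graph with edges $\{1,4\}$, $\{2,5\}$, $\{3,6\}$, with the diagonal specified. It is admissible, hence $TP$ completable, and each of its components is a fully specified block. Yet it is not $TN$ completable: the flanked end $(4,4)$ is blocked above by $z=(2,5)$ and $u=(3,6)$, and is blocked below by symmetry.

A failure of (C1)--(C4) is visible in a subpattern with at most eight rows and eight columns. This gives our last result.

\begin{corollary}
In each of the three classes of Theorems \ref{connected} and \ref{digraph}, the $TN$ completable patterns are characterized by finitely many forbidden subpatterns and can be recognized in polynomial time.
\end{corollary}

We do not decide the $TN$ completability of patterns that satisfy (C1)--(C4) but have no orientation. By Theorem \ref{main}, all of them are $TP$ completable.

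\end{document}
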